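\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\rank}{\operatorname{rank}}

\title[Quadratic Salem polynomials of K3 surfaces]{Quadratic Salem polynomials of K3 surfaces with arbitrary Picard number and multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

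\begin{document}

\begin{abstract}
We ask when $x^2-ux+1$ is the Salem polynomial of an automorphism of a projective K3 surface with Picard number $\rho$, acting on the holomorphic $2$-form with order $m$. Hashimoto, Keum and Lee answered this for $\rho=2$ and $m\le 2$. We decide all triples $(u,\rho,m)$ outside a finite set, on which $\rho\ge3$ and $m\in\{1,2,3,4,6\}$. In particular, every quadratic Salem number occurs with Picard number $4$. All but finitely many occur with Picard number $3$, both symplectically and anti-symplectically.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface with Picard number $\rho$. An automorphism $f$ of $X$ multiplies the holomorphic $2$-form by a root of unity, the \emph{multiplier} of $f$. Its order $m$ satisfies $\phi(m)\mid 22-\rho$, where $\phi$ is Euler's function. The cases $m=1$ and $m=2$ are called symplectic and anti-symplectic. We put $\varepsilon=(-1)^{m+1}$.

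If $f$ has positive entropy, the characteristic polynomial of $f^*$ on $H^2(X,\Z)$ has exactly one irreducible factor which is not cyclotomic, the \emph{Salem polynomial} of $f$. It is quadratic whenever $\rho\le3$. Let $\cT(\rho,m)$ be the set of integers $u\ge3$ such that $x^2-ux+1$ is the Salem polynomial of some $(X,f)$ with invariants $\rho$ and $m$.

Hashimoto, Keum and Lee \cite{HKL} proved that
\begin{align*}
\cT(2,1)&=\{\alpha^2-2 \mid \alpha\in\Z_{\ge4}\},\\
\cT(2,2)&=\{\alpha^2+2 \mid \alpha\in\Z_{\ge4}\setminus\{5,7,13,17\}\}.
\end{align*}
Takada \cite{T} found necessary conditions for $\rho=2$ and $m\ge3$, showed that $3\in\cT(2,50)$, and so determined the union of the sets $\cT(2,m)$. By Reschke's work on abelian surfaces \cite{R1,R2}, every $u\geq3$ occurs on a Kummer surface, where $\rho\geq17$. Families of examples with $\rho=3$ and $\rho=4$ are given in \cite{HL} and \cite{L}. The possible cyclotomic actions on the transcendental lattice are studied in \cite{BF}.

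We remove both hypotheses of the theorem in \cite{HKL}, the one on the Picard number and the one on the multiplier. Let $\Psi_m$ be the minimal polynomial of $2\cos(2\pi/m)$.

\begin{mainthm}
Let $2\le\rho\le20$ and $\phi(m)\mid 22-\rho$.
\begin{enumerate}
\item If $\rho\ge3$ and $m\in\{1,2,3,4,6\}$, then $\cT(\rho,m)$ contains all but finitely many integers $u\ge3$.
\item If $\rho\ge3$, $\phi(m)>2$ and $(\rho,m)\ne(6,20),(6,40),(6,60)$, then $\cT(\rho,m)=\Z_{\ge3}$.
\item For $m\in\{20,40,60\}$, an integer $u\ge3$ lies in $\cT(6,m)$ if and only if
\begin{enumerate}
\item $\Psi_m(u)$ has a prime factor $p\equiv-1\pmod m$, or
\item $m\ne60$ and $5(u^2-4)$ is a square.
\end{enumerate}
\item For $m\ge3$, an integer $u\ge3$ lies in $\cT(2,m)$ if and only if $m\in\{5,10,25,50\}$, both $u+2\varepsilon$ and $5(u-2\varepsilon)$ are squares, and $(u,m)\ne(3,10)$.
\end{enumerate}
\end{mainthm}

\begin{remark}
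(i) Exceptions do occur in (1), and we do not determine them all. The proof of (1) uses Siegel's lower bound for class numbers. With the recent exclusion of Landau--Siegel zeros \cite{OA,Gu} in its place, one would get a computable bound for the exceptions; we do not rely on these preprints. For $m=1$ and $\rho\ge5$ we show directly that every $u\geq11$ occurs (Theorem \ref{THM_symp}).

(ii) The condition in (3) is a real restriction. For instance, $\Psi_{20}(4)=181$ is prime, so $4\notin\cT(6,20)$. A prime as in (3a) is inert in $\Q(\sqrt{u^2-4})$. Hence $\cT(6,40)$ (resp.\ $\cT(6,60)$) omits the infinitely many $u$ for which this field is $\Q(\sqrt2)$ (resp.\ $\Q(\sqrt5)$).

(iii) In (4), the necessity of all conditions but the last is due to Takada \cite{T}, and the powers of his automorphism realize some of the cases.
\end{remark}

It follows that $4$ is the least Picard number in which all quadratic Salem numbers occur (Theorem \ref{THM_four}).

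We work with McMullen's method of twisting and gluing \cite{M1,M2}. The use of a large twist to remove obstructing roots appears in \cite{M2,Br}, and the local-global viewpoint comes from \cite{BT,BF}. Our basic lattices are variants of the principal lattices of \cite{GM,M1} and the hypergeometric lattices of \cite{IT}. We twist by the whole number $\Psi_m(u)$, or by most of it, which treats all $u$ at once when $\phi(m)>2$. When $\phi(m)\le2$ this twist is slightly too small, and we vary the lattice by ideal classes.

Section \ref{SECT_lattices} collects the lattice theory, and Section \ref{SECT_k3} gives a criterion for realizing a lattice isometry on a K3 surface. Section \ref{SECT_proof} contains the proof of Main Theorem. Small Picard numbers are discussed in Section \ref{SECT_app}.

\section{Lattices}\label{SECT_lattices}

Lattices, over $\Z$ or $\Z_p$, are even and non-degenerate. Each is equipped with an isometry, always denoted by $g$, and isomorphisms are required to commute with $g$. We write $v^2=\langle v,v\rangle$ and $L_p=L\otimes\Z_p$, and $L(c)$ is $L$ with its form multiplied by $c$. A \emph{root} is a vector with $v^2=-2$. The root lattices $A_n,D_n,E_8$ are negative definite.

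The discriminant group $A(L)=L^*/L$ carries a quadratic form and an action of $g$. The $g$-stable overlattices of $L$ correspond to the $g$-stable isotropic subgroups $I\subset A(L)$, and have discriminant forms $I^\perp/I$. In particular, two lattices with opposite discriminant forms can be glued to a unimodular lattice \cite{N}. We also use the following fact (\cite[Theorem 6.1]{GM}; see \cite[Section 2]{T} for this form of it).

\begin{lemma}\label{LEM_square}
If $F$ is the characteristic polynomial of an isometry of an even unimodular lattice, then $|F(1)|$ and $|F(-1)|$ are squares.
\end{lemma}

\begin{lemma}\label{LEM_reduce}
Let $Z\subset L$ be a primitive, totally isotropic, $g$-stable submodule. Then $A(Z^\perp/Z)\cong I^\perp/I$ for a $g$-stable isotropic subgroup $I\subset A(L)$.
\end{lemma}

\begin{proof}
Put $Z'=(Z\otimes\Q)\cap L^*$ and $I=Z'/Z$. Let $Y$ be the set of vectors of $L^*$ orthogonal to $Z$. The dual of $Z^\perp/Z$ is $Y/Z'$. Since $Z'$ is primitive in $L^*$, every integral linear form on $Z'$ comes from $L$. So every class of $I^\perp$ has a representative in $Y$, and both sides equal $Y/(Z^\perp+Z')$.
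\end{proof}

We often define a lattice in a rational space by giving its completions; these must agree with those of one fixed lattice for almost all $p$. In particular, suppose that $\sigma_p$ is an isometry of $L\otimes\Q_p$ commuting with $g$, and that $\sigma_pL_p=L_p$ for almost all $p$. Then there is a lattice $L^\sigma$ with completions $\sigma_pL_p$, and $A(L^\sigma)\cong A(L)$.

Let $m\ge3$ and $r\ge1$. Let $\Phi_m$ be the cyclotomic polynomial and $\zeta$ one of its roots. A finite quadratic form $A$ with an isometry has \emph{type $(m,r)$ at $p$} if its $p$-part is the discriminant form of a $\Z_p$-lattice which is free of rank $r$ over $\Z_p[x]/(\Phi_m)$, with $x$ acting as $g$. It has \emph{type $(m,r)$} if this holds at every prime. A lattice $L$ has type $(m,r)$ if $A(L)$ does. Types are unchanged by $L\mapsto L(-1)$, and the numbers $r$ add in orthogonal sums.

\begin{lemma}\label{LEM_type}
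\begin{enumerate}
\item If $A$ has type $(m,r)$, then it has type $(m,r+2)$, and $I^\perp/I$ has type $(m,r)$ for every $g$-stable isotropic subgroup $I$.
\item Suppose that $m$ is not of the form $p^e$ or $2p^e$. If the $p$-part of $A$ is a cyclic $\Z[x]/(\Phi_m)$-module, possibly zero, then $A$ has type $(m,r)$ at $p$ for every $r\ge1$.
\item For $m\in\{5,10,25,50\}$, both forms on $\Z/5$ with $g=\varepsilon$ have type $(m,1)$.
\item For $m\in\{8,16\}$, the form $A(D_4)$ has type $(m,1)$ if $g$ acts on it with order $2$, and type $(m,2)$ if $g$ acts trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\Lambda=\Z[\zeta]\otimes\Z_p$ is a product of discrete valuation rings.

(1) The hyperbolic lattice $\Lambda\oplus\operatorname{Hom}(\Lambda,\Z_p)$ is unimodular and free of rank $2$. The form $I^\perp/I$ is realized by an overlattice.

(2) Here $\Lambda$ is unramified over its real subring, and $1-\zeta$ is a unit of $\Lambda$. Write the $p$-part of $A$ as $\Lambda/\mathfrak a$, and let $\mathfrak d$ be the different. The bilinear form is $\Tr(cv\bar w)$ modulo $\Z_p$, where $c\equiv\bar c$ modulo $\mathfrak d^{-1}$. Since $\Lambda$ has an element of relative trace $1$, we may take $c=\bar c$. We may also assume $c\mathfrak d=\mathfrak a^{-1}$: this follows from non-degeneracy at the primes dividing $\mathfrak a$, and can be arranged at the others. Then $\mathfrak a$ with the form $\Tr(cv\bar w)$ is an even lattice with dual $\Lambda$. It induces the right bilinear form. It induces the right quadratic form too, because $1-g$ is invertible and
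\begin{equation}\label{EQ_even}
(v-gv)^2=2\langle v,v-gv\rangle .
\end{equation}
This settles $r=1$. For larger $r$, add copies of the lattice obtained for $A=0$.

(3), (4) For a real unit $\eta$, let $T_\eta$ be $\Z[\zeta]$ with the even form
\[
\Tr\bigl(\eta v\bar w/\Psi_m'(\zeta+\zeta^{-1})\bigr).
\]
Then $A(T_\eta)\cong\Z[\zeta]/(\zeta^2-1)$. In (3) this is $\Z/5$ with $g=\varepsilon$, and the two forms come from the $5$-adic completions of $T_1$ and $T_1(2)$. The other primes are covered by (2).

In (4) the group is $(\Z/2)^2$, and $g$ acts with order $2$. The lattice $T_1$ has signature $0$, as the signs of $\Psi_m'$ at the roots of $\Psi_m$ alternate. The real unit $\eta=1+\zeta+\zeta^{-1}$ has norm $\Psi_m(-1)=-1$, so $T_\eta$ has signature $4$ modulo $8$. Therefore $A(T_1)$ is the hyperbolic form and $A(T_\eta)\cong A(D_4)$. The nonzero $g$-fixed elements $v_1,v_\eta$ of these groups both have square $1$. Thus $I=\langle v_1+v_\eta\rangle$ is isotropic in $A(T_1\oplus T_\eta)$. The form $I^\perp/I$ on $(\Z/2)^2$ has signature $4$, so it is $A(D_4)$. Finally, $(g-1)w=2\langle w,v_i\rangle v_i$ on each summand, so $g$ acts trivially on $I^\perp/I$.
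\end{proof}

\section{K3 surfaces}\label{SECT_k3}

From now on $u\ge3$ is an integer, and we put
\[
Q(x)=x^2-ux+1,\quad D=u^2-4,\quad \lambda=\frac{u+\sqrt D}2,\quad K=\Q(\lambda).
\]
The norm of $K/\Q$ is denoted by $\Nm$.

A \emph{$u$-lattice} is a lattice $N$ on which the characteristic polynomial of $g$ is $Q$ times a product of cyclotomic polynomials. Let $P=\ker Q(g)\subset N\otimes\Q$, and let $v_P$ be the orthogonal projection of $v$ to $P$. The plane $P$ is $K$ with a multiple of the form $\Nm$, so it is anisotropic of signature $(1,1)$. A root $v\in N$ is \emph{bad} if $v_P^2<0$ (cf.\ the obstructing roots of \cite{M2}). If $N$ is hyperbolic, that is, of signature $(1,\rank N-1)$, then $P^\perp$ is negative definite. In that case there is no bad root provided that
\begin{equation}\label{EQ_gap}
\text{no $v\in N$ satisfies $-2\le v_P^2<0$.}
\end{equation}

We refer to \cite{H} for the standard facts on K3 surfaces. If $f$ has a multiplier of order $m$, then $\Phi_m(f^*)$ kills the transcendental lattice $T_X$. It therefore kills the discriminant group $A(S_X)\cong A(T_X)$ of the Picard lattice. If $f$ has Salem polynomial $Q$, then $S_X$ is a $u$-lattice without bad roots. Indeed, the eigenvectors for $\lambda^{\pm1}$ can be chosen nef. A bad root $v$ would meet them with opposite signs, whereas $v$ or $-v$ is effective. We need the following converse.

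\begin{proposition}\label{PROP_real}
Let $N$ be a hyperbolic $u$-lattice of rank $\rho$ without bad roots. Assume one of the following:
\begin{enumerate}
\item $m\le2$, $\rho\le10$, and $g$ acts on $A(N)$ as $\varepsilon$;
\item $m\ge3$, $22-\rho=r\phi(m)$, and $N$ has type $(m,r)$.
\end{enumerate}
Then $u\in\cT(\rho',m)$ whenever $\rho\le\rho'\le20$ and $\phi(m)\mid22-\rho'$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We embed $N$ primitively in the K3 lattice $H$ and extend $g$, so that $\Phi_m(g)$ kills $T=N^\perp$. In case (1), an embedding exists by \cite[Theorem 1.14.4]{N}, and we put $g=\varepsilon$ on $T$.

In case (2), take local lattices $T_p$ showing that $N(-1)$ has type $(m,r)$. Their forms are traces of Hermitian forms over $\Q(\zeta)\otimes\Q_p$, whose determinants are norms for almost all $p$. By Landherr's theorem \cite[Chapter 10, \S6]{Sc}, local Hermitian forms of rank $r$, given at all places, come from a global form if and only if the determinant is a non-norm at a finite even number of places. We can thus choose a global form with the given finite completions and with a total of $t\in\{0,1\}$ positive squares at the infinite places. It contains a lattice $T$ with $A(T)\cong A(N(-1))$, of signature $(2t,22-\rho-2t)$. Gluing $N$ and $T$ gives an even unimodular lattice $H$ of signature $4t-20$. This is divisible by $8$, so $t=1$ and $H$ is the K3 lattice.

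\emph{Step 2.} If $\rho+\phi(m)\le20$, we raise $\rho$ by $\phi(m)$ as follows. Choose a small closed ball $U\subset T\otimes\R$ such that $\R[g]w$ is negative definite of dimension $\phi(m)$ for all $w\in U$. The vectors of square $\ge-2$ in these subspaces form a bounded set, which contains only finitely many elements $t_i\in T^*$. Take a rational $w\in U$ outside the proper subspaces $\Q[g]t_i$. Since $\Q[g]$ acts on $T\otimes\Q$ through a field, $\Q[g]w$ contains no nonzero vector of $T^*$ of square $\ge-2$.

Replace $T$ by $T\cap(\Q[g]w)^\perp$, and $N$ by its orthogonal complement. A bad root of the new lattice has a component in $\Q[g]w\cap T^*$ of square $>-2$. This component vanishes, so the root lies in the old lattice, which is impossible. By induction we may assume $\rho'=\rho$.

\emph{Step 3.} Choose an eigenvector $\omega\in T\otimes\C$ of $g$ with $\omega^2=0$ and $\langle\omega,\bar\omega\rangle>0$. For a very general choice, no nonzero vector of $T$ is orthogonal to $\omega$. (For $m\ge3$, the condition $\omega^2=0$ is automatic, and a rational vector orthogonal to one eigenspace is orthogonal to all of them.) By the surjectivity of the period map, $\omega$ is the period of a projective K3 surface $X$ with $S_X=N$.

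Take $h\in P$ with $h^2>0$. Every root $v\in N$ has $v_P=0$ or $v_P^2>0$, so $\langle v,h\rangle$ and $\langle v,gh\rangle$ are both zero or have the same sign. Hence $g$ permutes the Weyl chambers whose closures contain $h$. The group generated by the reflections in the roots of $N$ orthogonal to $P$ acts transitively on these chambers. So $sg$ preserves a chamber for some $s$ in this group. After a change of marking, that chamber is the ample cone, and $sg=f^*$ for an automorphism $f$ by the Torelli theorem. Since $s$ is trivial on $P$ and on $T$, this $f$ has the required invariants.
\end{proof}

\section{Proof of Main Theorem}\label{SECT_proof}

By Proposition \ref{PROP_real}, in parts (1) and (2) it suffices to treat, for each $m$, the smallest Picard number allowed in the statement.

\subsection{Preparation}

\begin{lemma}\label{LEM_norm}
Let $\alpha\in\Z[\lambda]$ have negative norm. Then either $\alpha=\pm\lambda^i(\lambda-1)$ and $\Nm\alpha=2-u$, or $\Nm\alpha\le5-2u$. In both cases $\Nm\alpha\le2-u$.
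\end{lemma}

\begin{proof}
Write $\alpha=X-Y\lambda$, so that $\Nm\alpha=X^2-uXY+Y^2$ and $XY>0$. Conjugation and multiplication by $\pm\lambda^i$ preserve the statement. They allow us to replace $(X,Y)$ by $(-X,-Y)$, $(Y,X)$ or $(uY-X,Y)$. Minimizing $|X+Y|$, we may assume $1\le Y\le X\le uY/2$. The norm decreases with $X$ in this range. If $Y\ge2$ it is at most $4(2-u)$, and if $Y=1$ and $X\ge2$ it is at most $5-2u$.
\end{proof}

Put $y=x+x^{-1}$. Let $R\in\Z[y]$ be monic of degree $n$, and suppose that $F=(x^2-1)x^nR(y)$ is separable. Let $M_R=\Z[x]/(F)$, with $g$ the multiplication by $x$ and
\[
\langle v,w\rangle_R=\sum_{F(\theta)=0}v(\theta)\,w(\theta^{-1})\,\frac{\theta^n}{F'(\theta)}.
\]
The weight $\theta^n/F'(\theta)$ equals $\pm1/(2R(\pm2))$ for $\theta=\pm1$. For the other roots it equals $1/((\tau^2-4)R'(\tau))$, where $\tau=\theta+\theta^{-1}$. Hence the form is symmetric. By Euler's formula, $\sum\theta^j/F'(\theta)$ is $0$ for $0\le j\le2n$ and $1$ for $j=2n+1$. So $M_R$ is unimodular, and it is even because $\langle x^i,x^i\rangle_R=0$.

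Let $C$ be $1$, or $\Psi_j$ with $j\ge3$ and $j\ne m$. Put $R=(y-u)C$. We define $N_{m,C}$ to be $M_R$ with the form $\langle\Psi_m(y)v,w\rangle_R$, modulo its radical if $m\le2$. We abbreviate $N_m=N_{m,1}$. The weights above give
\begin{equation}\label{EQ_form}
\begin{split}
v^2={}&\frac{2\Psi_m(u)}{D\,C(u)}\Nm v(\lambda)
-\frac{\Psi_m(2)\,v(1)^2}{2(u-2)C(2)}
+\frac{\Psi_m(-2)\,v(-1)^2}{2(u+2)C(-2)}\\
&+\sum_{C(\tau)=0}\frac{2\Psi_m(\tau)\,|v(\theta_\tau)|^2}{(4-\tau^2)(u-\tau)C'(\tau)},
\end{split}
\end{equation}
where $\theta_\tau+\theta_\tau^{-1}=\tau$. The first term is $v_P^2$.

\begin{lemma}\label{LEM_model}
\begin{enumerate}
\item For $m\ge3$, $N_{m,C}$ is a $u$-lattice of type $(m,1)$.
\item For $m\le2$, $N_m$ is a $u$-lattice of rank $3$, and $g=\varepsilon$ on $A(N_m)$.
\item If $\Psi_m(u)>(u+2)C(u)$, then $N_{m,C}$ satisfies \eqref{EQ_gap}. If $\Psi_m(u)>D$, then both $N_m$ and $N_m(-1)$ do.
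\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication by $\Psi_m(y)$ embeds $N_{m,C}$ isometrically in the unimodular lattice $M_{R\Psi_m}$, with quotient $\Z[x]/(\Phi_m)$. So the embedding is primitive, and the orthogonal complement is a $\Z[\zeta]$-module of rank one.

(2) We have $(x-\varepsilon)(x^{-1}-\varepsilon)=-\varepsilon\Psi_m(y)$. Hence multiplication by $x-\varepsilon$ embeds $N_m(-\varepsilon)$ primitively in $M_R$, and $g=\varepsilon$ on the orthogonal complement.

(3) This follows from \eqref{EQ_form} and Lemma \ref{LEM_norm}.
\end{proof}

For $m\ge3$, put $s=\phi(m)/2$. By \eqref{EQ_form}, $N_m$ has signature $(1,3)$ if $s$ is odd. If $s$ is even, it has signature $(2,2)$, and for $\delta=\pm1$ the $\delta$-eigenline of $N_m(-\delta)$ is positive.

The extra positive direction can be removed. Let $N$ be a $u$-lattice of signature $(2,\rank N-2)$ with a vector $e$ such that $ge=\delta e$ and $e^2>0$. Let $E$ be a negative definite lattice whose rational $\delta$-eigenspace represents $-e^2$. By Meyer's theorem, this is automatic if that eigenspace has dimension at least $4$. Choose a primitive isotropic vector $z\in N\oplus E$ with $gz=\delta z$, and put
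\[
N\#E=z^\perp/\Z z .
\]
This is a hyperbolic $u$-lattice of rank $\rank N+\rank E-2$. It satisfies \eqref{EQ_gap} if $N$ does. By Lemmas \ref{LEM_reduce} and \ref{LEM_type}, it has every type that $N\oplus E$ has.

\subsection{Case of $\phi(m)\le2$}

We prove part (1). The lattice $N_m$ is hyperbolic, of rank $3$ for $m=1,2$ and of rank $4$ for $m=3,4,6$. In the latter case it has type $(m,9)$. It therefore suffices to find, for large $u$, a lattice $N_m^\sigma$ without bad roots.

Let $\mathfrak b$ be an invertible ideal of $\Z[\lambda]$, with local generators $b_p$. Let $\sigma_p$ be the multiplication by $b_p/b_p'$ on $P\otimes\Q_p$ and the identity on its orthogonal complement; here the prime denotes conjugation. The map $v\mapsto v(\lambda)$ sends $N_m^\sigma$ onto $\mathfrak b/\mathfrak b'$. On this ideal, $\Nm$ is a primitive binary form of discriminant $D$, belonging to the narrow class of $\mathfrak b^2$.

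Fix $\delta=\pm1$ with $\Psi_m(2\delta)\ne0$. For $v\in N_m^\sigma$, the numbers $n=\Nm v(\lambda)$ and $i=v(\delta)$ are integers, and
\begin{equation}\label{EQ_cong}
n\equiv i^2\pmod{u-2\delta}.
\end{equation}
Indeed, this can be checked at each prime $p$, and $\sigma_p$ changes neither $n$ nor $i$. For $v\in\Z_p[x]$, the numbers $n$ and $i^2$ are the values of $v(x)v(x^{-1})\in\Z_p[y]$ at $y=u$ and $y=2\delta$.

If $v$ is a bad root, then \eqref{EQ_form} gives $0<-n\le u+2$ and $i^2\le4(u+2)$. By \eqref{EQ_cong}, $n$ lies in a set $\mathcal N$ of $O(u^{1/2})$ integers in $[-u-2,-1]$ which does not depend on $\mathfrak b$.

Fix a small $\eta>0$. The number of classes of forms of discriminant $D$ which represent $n$ is at most
\[
\sum_{e^2\mid n}\#\{b \bmod 4n/e^2 \mid b^2\equiv D\}\ll u^\eta\gcd(n,D)^{1/2}.
\]
Also $\sum_{1\le n\le u+2}\gcd(n,D)\ll u^{1+\eta}$ by the divisor bound. By the Cauchy--Schwarz inequality, only $O(u^{3/4+2\eta})$ classes represent an element of $\mathcal N$.

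On the other hand, $\lambda$ is a totally positive unit of $\Z[\lambda]$. Dirichlet's class number formula and Siegel's bound $L(1,\chi_D)\gg_\eta D^{-\eta}$ for all $\eta>0$ \cite[\S\S6, 21]{D} show that the narrow class number is $\gg u^{1-\eta}$. By genus theory the squares have index $O(u^\eta)$ in the narrow class group. So $\mathfrak b^2$ runs through $\gg u^{1-2\eta}$ classes. For large $u$ one of them represents no element of $\mathcal N$, and then $N_m^\sigma$ has no bad root. This proves (1).

\subsection{Case of $\phi(m)>2$}

We prove part (2).

\subsubsection{Case of $\phi(m)\ge6$ and $m\ne16$}
We use the following lattices, with $g=-1$ on $E_8$.
\[
\begin{array}{l|c|l}
m&\rho&N\\ \hline
7,9,14,18,19,27,38,54&4&N_m\\
11,22&12&N_m\oplus E_8\\
13,21,26,28,36,42&10&N_m\#E_8\\
15,17&6&N_{m,y+1}\\
24,30,32,34,48&6&N_{m,y-1}\\
20&14&N_{20,\Psi_{10}}\#E_8
\end{array}
\]
They are hyperbolic by \eqref{EQ_form}. In the fourth row we use $\Psi_m(-1)=-5,-1$, and in the fifth $\Psi_m(1)=-2,-5,-1,-1,-2$. In the last row, $\Psi_{20}=y^4-5y^2+5$ and $\Psi_{10}'$ have opposite signs at both roots of $\Psi_{10}=y^2-y-1$. So $N_{20,\Psi_{10}}$ has signature $(2,6)$, and its $(-1)$-eigenline is positive.

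All these lattices have type $(m,1)$. We need type $(m,3)$ for $m=7,9,14,18$ and type $(m,2)$ for $m=15,24,30$. These follow from Lemma \ref{LEM_type}(1), and from Lemma \ref{LEM_type}(2) applied to the zero form.

It remains to check the inequality in Lemma \ref{LEM_model}(3). Since $\lambda>2.618$, we have
\begin{equation}\label{EQ_size}
\Psi_m(u)=\lambda^s\prod_{d\mid m}(1-\lambda^{-d})^{\mu(m/d)}
\ge\lambda^s(1-\lambda^{-1}-\lambda^{-2})>0.47\lambda^s.
\end{equation}
This exceeds $u+2$ if $s\ge3$, and $(u+2)(u+1)$ if $s\ge4$. For the last row,
\[
\Psi_{20}(u)-(u+2)\Psi_{10}(u)=u^2(u-3)(u+2)+3u+7>0.
\]

For the remaining values $m=5,8,10,12,16$, it suffices to construct a hyperbolic $u$-lattice of rank $6$ and type $(m,2)$ without bad roots.

\subsubsection{Case of $m=5,10$}
Take $N=N_m(-\varepsilon)\#A_4$, with $g=\varepsilon$ on $A_4$. It has type $(m,2)$ by Lemma \ref{LEM_type}(3). We have $\Psi_5(u)=u^2+u-1>D$, and $\Psi_{10}(u)>u+2$ for $u\ge4$. So \eqref{EQ_gap} holds unless $(u,m)=(3,10)$.

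In that case $v_P^2=2\Nm v(\lambda)$, and $e=(x-1)Q(x)\in N_{10}$ has square $50$. We choose $z=e+w$ with $w=(4,3,-4,-3,0)\in A_4$. A bad root of $N$ has $v_P^2=-2$, so it lies in $P$. It is thus represented by $v+cz\in N_{10}\oplus A_4$, with $v\in P$ and $c\in\Q$. As $w$ is primitive, $c$ is an integer, and so $v\in N_{10}\cap P=(x^2-1)N_{10}$. All squares in this lattice are divisible by $10$, a contradiction.

\subsubsection{Case of $m=8,16$}
Here $\Psi_8(u)=D+2$ and $\Psi_{16}(u)=u^2D+2$.

Suppose that $u\not\equiv2\pmod4$. Then $u-2\delta$ is a sum of three squares for some $\delta=\pm1$. The form on the $\delta$-eigenline of $N_m(-\delta)$ is $v(\delta)^2/(u-2\delta)$. Let $g$ act on $D_4\subset\Z^4$ as $\operatorname{diag}(\delta,\delta,\delta,-\delta)$; it has order $2$ on $A(D_4)$. Then $N_m(-\delta)\#D_4$ is defined, has type $(m,2)$ and satisfies \eqref{EQ_gap}.

Suppose that $u\equiv2\pmod4$, and put $a=\Psi_m(u)/2$. Then $32\mid D$ and $a\equiv1\pmod{D/2}$, so $a$ is the square of a $p$-adic unit for each $p\mid D$. Start with the unimodular lattice $M=M_{y-u}$ of signature $(2,2)$, whose $(-1)$-eigenline is positive. Multiply the form on $P$ by $a$, and define a lattice $M'$ in the resulting space as follows. For $p\nmid D$, the lattice $M_p$ splits along $P\oplus P^\perp$, and we put $M'_p=M_p$. For $p\mid D$, we put $M'_p=(a^{-1/2}\oplus1)M_p$.

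Then $A(M')\cong\Z[\lambda]/(a)$ is a cyclic $\Z[\zeta]$-module of odd order. The projection of $M'$ to $P$ is $\Z[\lambda]$ with the form $(2a/D)\Nm$. Since $a>u+2$, Lemma \ref{LEM_norm} gives \eqref{EQ_gap}. With $g=-1$ on $D_4$, the lattice $M'\#D_4$ has type $(m,2)$ by Lemma \ref{LEM_type}(2) and (4).

\subsubsection{Case of $m=12$}
The lattice $N_{12,y-1}$ is hyperbolic because $\Psi_{12}(1)=-2$, and it has type $(12,r)$ for every $r$. We modify it to remove its bad roots.

Let $\theta=e^{\pi i/3}$. The elements of norm $1$ in $\Z[\theta]\otimes\Z_p$ fill $p^{e-1}(p\mp1)$ classes modulo $p^e$ if $p\equiv\pm1\pmod3$, and $2\cdot3^e$ classes if $p=3$. Suppose first that $u\notin\{3,4,5,6,8\}$. Then we obtain more than $6$ classes modulo $u-1$. So there are elements $\beta_p$ of norm $1$, for $p\mid u-1$, whose class $\beta\in\Z[\theta]/(u-1)$ is not a power of $\theta$. For these $p$, let $\sigma_p$ multiply $v(\theta)$ by $\beta_p$ and fix $v(\lambda)$ and $v(\pm1)$. For the other primes, put $\sigma_p=1$. Every $v\in N_{12,y-1}^\sigma$ satisfies
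\[
v(\theta)\equiv\beta\,\pi(v(\lambda))\pmod{u-1},
\]
where $\pi\colon\Z[\lambda]\to\Z[\theta]/(u-1)$ sends $\lambda$ to $\theta$.

For a bad root, \eqref{EQ_form} gives $0<-\Nm v(\lambda)<u-1$. By Lemma \ref{LEM_norm}, $v(\lambda)=\pm\lambda^i(\lambda-1)$, so $\pi(v(\lambda))$ is a power of $\theta$. Using \eqref{EQ_form} again, we get
\[
\frac{4|v(\theta)|^2}{3(u-1)}\le2-\frac{2(u^2-3)}{(u+2)(u-1)}=\frac{2(u+1)}{(u+2)(u-1)}.
\]
Thus $|v(\theta)|^2\le1$. Hence $v(\theta)$ is zero or a power of $\theta$, contrary to the choice of $\beta$.

For the five remaining values, put $a=u^2-3$. Take $\cO_K$ with the form $2a\Nm$ (or $-2a\Nm$ if $u=8$) and $g=\lambda$. Add $\Z^2$, with the form $-2q$ and the isometry listed below. Then adjoin the glue vectors and their images under $g$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|l}
u&q(X,Y)&g(X,Y)&\text{glue vectors}\\ \hline
3&2X^2+XY+2Y^2&(-X,-Y)&(\frac{\sqrt5}5;\frac25,\frac25)\\
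4&X^2+Y^2&(Y,X)&(\frac12;\frac12,0)\\
5&X^2+XY+2Y^2&(-X,-Y)&(\frac{\sqrt{21}}7;-\frac27,\frac47)\\
6&2X^2+3Y^2&(-X,-Y)&(\frac12;\frac12,\frac12),\ (\frac{\sqrt2}4;\frac14,\frac12)\\
8&3X^2+4XY+3Y^2&(-Y,-X)&(\frac12;\frac12,0),\ (\frac{\sqrt{15}}5;\frac25,\frac25)
\end{array}
\]
In each case we get an even lattice whose discriminant group is an orthogonal sum $\Z[\lambda]/(a)\oplus\Z/3$. Let $g$ act as $\delta=\pm1$ on $\Z/3$. Glue this summand to whichever of $A_2$ and $A_2(2)$ has the opposite $3$-part, with $g$ acting there as $\delta$ times a rotation of order $3$.

The result is hyperbolic of rank $6$. Its discriminant group is $\Z[\lambda]/(a)$, possibly plus $\F_2[x]/(\Phi_3)$. Both are cyclic modules over $\Z[x]/(\Phi_{12})$, so the lattice has type $(12,2)$. Its projection to $P$ lies in the inverse different of $K$. Hence $|v_P^2|\ge2a/D>2$ whenever $v_P\ne0$. This completes the proof of (2).

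\subsection{Case of $\rho=6$ and $m=20,40,60$}

We prove part (3). Here $1-\zeta$ is a unit, and $a:=\Psi_m(u)\equiv1\pmod D$ because $\Psi_m(\pm2)=1$. For a prime $p$, let $m'$ denote the prime-to-$p$ part of $m$.

\subsubsection{Necessity}
Let $u\in\cT(6,m)$. The characteristic polynomial on $S_X$ is $QG$, where $G$ is a product of cyclotomic polynomials and $\deg G=4$.

Suppose that no prime in the support of the $\Z[\zeta]$-module $A(T_X)$ is fixed by complex conjugation. Choose one prime from each conjugate pair. The sum of their primary parts defines a unimodular $g$-stable overlattice of $T_X$, which is even by \eqref{EQ_even}. This is impossible in signature $(2,14)$.

So the support contains a prime $\mathfrak p=\bar{\mathfrak p}$, and $Q(\zeta)G(\zeta)\in\mathfrak p$ since $A(T_X)\cong A(S_X)$. If $\mathfrak p$ lies over $p$, then $-1$ is a power of $p$ modulo $m'$, and $\zeta$ has order $m'$ modulo $\mathfrak p$.

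Suppose that $p\nmid m$ and $p^e\equiv-1\pmod m$. Then $e$ is odd, because $4\mid m$. As $(\Z/m)^\times$ has exponent $4$, we get $p\equiv-1\pmod m$. The roots of $G$ have order at most $12$, so $G(\zeta)\notin\mathfrak p$. Hence $Q(\zeta)\in\mathfrak p$ and $p\mid a$. This is (3a).

Suppose that $p\mid m$. Among the pairs
\[
(p,m')=(2,5),\ (2,15),\ (3,20),\ (5,4),\ (5,8),\ (5,12),
\]
only the first has $-1$ as a power of $p$ modulo $m'$. So $m\ne60$, and $\zeta$ modulo $\mathfrak p$ has minimal polynomial $\Phi_5$ over $\F_2$. Thus $G=\Phi_5$ or $\Phi_{10}$, and $5D$ is a square by Lemma \ref{LEM_square}. This is (3b).

\subsubsection{Sufficiency of (3b)}
Here $K=\Q(\sqrt5)$ and $a\equiv1\pmod5$. Let $\lambda\equiv\delta\pmod{\sqrt5}$ with $\delta=\pm1$. Take $\cO_K$ with the form $2a\Nm$, and add $A_4(2)$ with $g$ acting as $\delta$ times a Coxeter element. Let $w\in A_4^*$ have square $-4/5$ before scaling. The vector $(1/\sqrt5,w)$ has square $-(2a+8)/5\in2\Z$, and adjoining it gives a hyperbolic $u$-lattice of rank $6$.

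Its discriminant group is $\Z[\lambda]/(a)\oplus\F_2[x]/(\Phi_5)$. As $a$ is odd and $m\in\{20,40\}$, this is a cyclic $\Z[\zeta]$-module. So the lattice has type $(m,r)$ for all $r$. Since $|v_P^2|\ge2a/5>2$ for $v_P\ne0$, Proposition \ref{PROP_real} applies.

\subsubsection{Sufficiency of (3a)}
A prime factor of $a$ is congruent to $\pm1$ modulo $m'$, so it is either $5$ or congruent to $\pm1$ modulo $m$. Moreover $a\equiv1\pmod4$, because $\Psi_m(0)$, $\Psi_m(\pm1)$ and $\Psi_m(2)$ lie in $\{1,5\}$. Under (3a), $a$ therefore has at least two prime factors congruent to $-1$, counted with multiplicity. Let $p$ be the smallest. Then
\begin{equation}\label{EQ_ap}
a/p\ge\sqrt a>D,
\end{equation}
by $\Psi_{20}(u)-D^2=3u^2-11$ for $m=20$ and by \eqref{EQ_size} otherwise. The prime $p$ is inert in $K$, since the roots of $Q$ modulo $p$ have order $m\nmid p-1$.

Let $\ell$ be a prime ramified in $K$, and choose $\delta=\pm1$ with $\ell\mid u-2\delta$. Put $L=N_m(-\delta)$, so that $A(L)\cong\Z[\lambda]/(a)$. Choose $c\in\Q^\times$ which fails to be a local norm from $K$ exactly at $p$ and $\ell$ \cite[Chapter III, Theorem 4]{Se}. Let $B$ be the quaternion algebra ramified at $\ell$ and $\infty$, with the form $-2\Nrd$ and $g=\delta$. We define a lattice $N'$ in
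\[
V=P(c)\oplus P^\perp\oplus B,\qquad\text{where } L\otimes\Q=P\oplus P^\perp .
\]

At a prime other than $p$ and $\ell$, we have $P(c)\cong P$ and $B$ splits. We take a copy of the completion of $L$ plus a maximal order of $B$, which is unimodular.

At $p$, the lattice $L_p$ splits along $P\oplus P^\perp$, and $P(c)\cong P(1/p)$. We divide the form on the first summand of $L_p$ by $p$, and again add a maximal order of $B$.

At $\ell$, the space $P(c)\oplus P(-1)$ is the unique anisotropic Hermitian plane over $K_\ell$. So it is the division algebra $B_\ell$ with the form $2\Nrd$, where $g$ is the left multiplication by $\lambda\in K_\ell\subset B_\ell$. The maximal order $\cO$ is $g$-stable. Its dual is the inverse of its maximal ideal, which contains $\lambda-\delta$. Hence $g=\delta$ on $A(\cO)$, and $\cO$ glues with the maximal order in the summand $B$ to a unimodular lattice. Add the unimodular lattice $L_\ell$, and apply Lemma \ref{LEM_reduce} to the diagonal of $P(-1)\oplus P$. The result is a $g$-stable unimodular lattice in $V\otimes\Q_\ell$, which we take as $N'_\ell$.

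By construction $A(N')\cong\Z[\lambda]/(a/p)$, so $N'$ has type $(m,r)$ for all $r$. All squares in $N'\cap P(c)$ are divisible by $2a/p$. For $v\in N'$, the vector $(g^2-1)v$ lies in this sublattice and has square $-Dv_P^2$. So \eqref{EQ_ap} implies \eqref{EQ_gap}. Finally, $V$ has signature $(2,6)$ and its $\delta$-eigenspace has signature $(1,4)$. Take a primitive isotropic vector $z\in N'$ in this eigenspace. Then $z^\perp/\Z z$ is hyperbolic of rank $6$, and Proposition \ref{PROP_real} completes the proof of (3).

\subsection{Case of $\rho=2$}

Let $m\geq3$. By \cite[Section 3.2]{T}, if $u\in\cT(2,m)$, then $m\in\{5,10,25,50\}$ and both $u+2\varepsilon$ and $5(u-2\varepsilon)$ are squares. Suppose that $(u,m)=(3,10)$. Then $\Z[\lambda]=\cO_K$ is a principal ideal domain, so $S_X$ is $\cO_K$ with the form $2a\Nm$ for an integer $a$. The group $A(S_X)\cong\cO_K/(a\sqrt5)$ is killed by $\Psi_{10}(3)=5$. Hence $a=\pm1$, and $S_X$ has a bad root, a contradiction.

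Conversely, assume the conditions in (4). Then $K=\Q(\sqrt5)$ and $u\equiv2\varepsilon\pmod5$. We have $\Psi_m(2\varepsilon)=5$, $\Psi_m(-2\varepsilon)=1$ and $5\mid\Psi_m'(2\varepsilon)$. So $a=\Psi_m(u)/5$ is an integer prime to $D$, and $a>1$ because $(u,m)\ne(3,10)$. The lattice $\cO_K$ with the form $2a\Nm$ and $g=\lambda$ has no roots. Its discriminant group is $\Z[\lambda]/(a)\oplus\Z/5$, with $g=\varepsilon$ on $\Z/5$. By Lemma \ref{LEM_type} it has types $(m,1)$ and $(m,5)$, so Proposition \ref{PROP_real} applies. This completes the proof of Main Theorem. \qed

\section{Applications}\label{SECT_app}

We first determine the Picard number needed to realize all quadratic Salem polynomials.

\begin{theorem}\label{THM_four}
For every $u\ge3$, the polynomial $x^2-ux+1$ is the Salem polynomial of an automorphism of a projective K3 surface with Picard number $4$. For all but finitely many $u$, the same holds with Picard number $3$. For $u=5,9,21$, it does not hold with any Picard number less than $4$.
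\end{theorem}

\begin{proof}
The first two assertions are the cases $(\rho,m)=(4,7)$ and $(3,1)$ of Main Theorem. Let $u\in\{5,9,21\}$. Then $u\pm2$ are primes congruent to $3$ modulo $4$, and $\Z[\lambda]=\cO_K$ has class number $1$. As neither of $u\pm2$ is a square, $\rho=2$ is excluded by \cite{HKL} and part (4).

Suppose that $\rho=3$. Then $m\le2$, and $g=f^*$ acts on $T_X$ as $\varepsilon$. Put $k=u+2\varepsilon$. The third eigenvalue on $S_X$ is $-\varepsilon$, since otherwise $2^{20}k$ would be a square by Lemma \ref{LEM_square}. Let $e$ be a primitive eigenvector for it. The group $A(\Z e)$ is killed by $(g-\varepsilon)Q(g)$, so $e^2$ divides $2k$. Likewise $A(S_X\cap P)$ is killed by $g^2-1$, which acts as $\lambda\sqrt D$. Hence $S_X\cap P$ is $\cO_K$ with the form $2\delta\Nm$, for some $\delta=\pm1$.

The $k$-part of $A(S_X\cap P)$ is generated by $w=(\lambda+\varepsilon)/k$, and $w^2=2\delta\varepsilon/k$. The lattice $S_X$ is unimodular at $k$, because $(x+\varepsilon)Q(x)$ and $x-\varepsilon$ are coprime modulo $k$. So $v=w+te/k\in S_X$ for some integer $t$. Integrality of $v^2$ forces $e^2=-2k$ and $t^2\equiv\delta\varepsilon\pmod k$. Thus $\delta=\varepsilon$, and we may take $t=\pm1$. If $\varepsilon=-1$, then $1\in\cO_K$ is a bad root. If $\varepsilon=1$, then $gv-v$ has square $2(2-u)/k-8/k=-2$ and is a bad root. Both are impossible.
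\end{proof}

For symplectic automorphisms, a product of two involutions gives an explicit form of part (1) of Main Theorem.

\begin{theorem}\label{THM_symp}
For $5\le\rho\le20$, the set $\cT(\rho,1)$ contains every $u\ge11$. The set $\cT(4,1)$ contains every $u\ge12$ with $u\not\equiv2\pmod3$.
\end{theorem}

\begin{proof}
Put $k=u+2$, and let $W=\Z^4$ carry the odd unimodular product $v\cdot v=v_0^2-v_1^2-v_2^2-v_3^2$. Consider $h=(b+3,b,c_1,c_2)$, where $b\ge c_1$ and $(c_1,c_2)$ is one of
\[
(0,0),\ (1,1),\ (1,0),\ (2,1),\ (2,0),\ (3,0).
\]
Then $h\cdot h=6b+9-c_1^2-c_2^2$ runs through the progressions of difference $6$ starting at $9,13,14,16,17,18$, respectively. So we can arrange $h\cdot h=k$ for every $k\ge13$. The identity
\begin{align*}
h={}&c_2(2,1,1,1)+(c_1-c_2)(2,1,1,0)\\
&+(3-c_1)(1,0,0,0)+(b-c_1)(1,1,0,0)
\end{align*}
writes $h$ as a sum of three lattice vectors in the open positive cone and one vector in its closure. Hence $|h\cdot v|\ge3$ for every nonzero isotropic $v\in W$.

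Let $N=W\oplus\Z t$, with $(v+ct)^2=2(v\cdot v+c\,h\cdot v+c^2)$. This lattice is hyperbolic. Let $s_1$ be the reflection in $t$, and let $s_2(v+ct)=-v-ch+ct$. Both are isometries acting trivially on $A(N)$. For $s_1$ this holds because $t^2=2$, and for $s_2$ because $v+ct\in N^*$ implies $2v+ch\in W$. The product $g=s_1s_2$ has trace $u$ and determinant $1$ on $P=\Q h+\Q t$, and is $-1$ on $P^\perp$. With $j=h\cdot v$, we have
\[
(v+ct)_P^2=\frac2k\Nm\bigl(j+c(1+\lambda)\bigr),
\]
and $g$ multiplies $j+c(1+\lambda)$ by $\lambda^{\pm1}$.

Suppose that $v+ct$ is a bad root. Since $2u-5>k$, Lemma \ref{LEM_norm} allows us to assume, after applying some $\pm g^i$, that $j+c(1+\lambda)=1-\lambda$. Then $c=-1$, $h\cdot v=2$ and $v\cdot v=0$, which is impossible. Proposition \ref{PROP_real} now gives the first assertion. If $k\ge14$ and $k\not\equiv1\pmod3$, we can take $c_2=0$ and omit the last coordinate of $W$. This gives the second.
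\end{proof}

\end{document}
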